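\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\ren}{{\mathbb R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{An exact formula for the very singular solution of the Anisotropic Fast Diffusion Equation, and sharp results on relative error}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Very Singular Solution (VSS) of the Anisotropic Fast Diffusion Equation is given by an exact formula, and that its level sets are ellipsoids. It was previously known up to constant factors. We also prove its uniqueness, without assuming self-similarity or symmetry. We work in the whole range $m_i<1$, $\sum_i m_i>N-2$, which allows a zero or negative exponent.

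The same ellipsoids describe every finite-mass solution: at each point it is comparable, with universal constants, to an average of its initial datum. We deduce a necessary and sufficient condition on the datum for the Global Harnack Principle (GHP) and for Asymptotic Convergence in Relative Error (ACRE). In an explicit subrange, which is $m_1+m_2>1$ in the plane, we compute the optimal rate of this convergence.
\end{abstract}

\section{Introduction}

This paper deals with the tails and the large-time behaviour of a diffusion process in which each coordinate direction has its own nonlinearity. The model is the Anisotropic Fast Diffusion Equation
\begin{equation}\label{eq}
u_t=\cA u:=\sum_{i=1}^N\partial_i\big(u^{m_i-1}\partial_iu\big)=\sum_{i=1}^N\partial_{ii}\Phi_i(u)
\quad\text{in } Q:=\ren\times(0,\infty),\quad N\ge2,
\end{equation}
where $\Phi_i(u)=u^{m_i}/m_i$, or $\log u$ if $m_i=0$. The initial datum $u_0\ge0$ is integrable, with mass $M>0$. Our standing assumptions are

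\smallskip
\noindent\qquad (H1)\qquad $m_i<1$ for all $i$,

\noindent\qquad (H2)\qquad $\sum_im_i>N-2$.

\smallskip\noindent
We do not ask that the $m_i$ be positive. When they are, replacing $x_i$ by $x_i/\sqrt{m_i}$ in a solution of \eqref{eq} gives a solution of $u_t=\sum_i\partial_{ii}u^{m_i}$, the form used in \cite{FVV,V}. We write
$$
n_i=1-m_i,\qquad n_*=\min_in_i,\qquad n^*=\max_in_i,\qquad \beta=1-\frac12\sum_in_i ,
$$
so that the assumptions read $n_i>0$ and $\beta>0$.

For positive exponents, Feo, V\'azquez and Volzone \cite{FVV} constructed the self-similar fundamental solutions $U_M$. V\'azquez \cite{V} defined the VSS as their limit as $M\to\infty$, and showed that it is comparable to the minimum of $N$ one-dimensional VSS. From this approximate partition formula he derived the GHP (two-sided comparison of $u$ with $U_M$) and the ACRE (uniform convergence of $u/U_M$ to $1$), for data whose tail lies pointwise below a VSS. Among the open problems of \cite{V} are the uniqueness of the VSS, the existence of explicit solutions, and nonpositive exponents.

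\medskip\noindent{\bf Brief outline.}
Our first point is that the partition formula has an exact version. The VSS is the function $V(x,t)$ determined by
\begin{equation}\label{V}
\sum_{i=1}^N(1-m_i)\,x_i^2\,V^{1-m_i}=4\beta t .
\end{equation}
This is proved, together with uniqueness, in Theorem \ref{thm.vss}.

Before that, Sections \ref{sec.prel} and \ref{sec.local} build the basic theory under (H1), (H2). Their main outcome is Theorem \ref{thm.all}, a global two-sided estimate which needs no condition on the tail of $u_0$. In Theorems \ref{thm.ghp} and \ref{thm.acre} we show that the GHP and the ACRE are each \emph{equivalent} to
\begin{equation}\label{tail}
\sup_{R>0}\ R^{2\beta/(1-m_i)}\int_{|x_i|>R}u_0\,dx<\infty\qquad\text{for } i=1,\dots,N,
\end{equation}
and that their lower halves hold for all data. Theorem \ref{thm.rate} gives the exact exponent of the decay of the relative error. It is the only theorem that requires a further restriction on the $m_i$, and we do not determine the exponent outside that restriction. Section \ref{sec.hist} reviews earlier work and the origin of our tools, and Section \ref{sec.op} lists open questions.

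\subsection{Scalings and self-similar solutions}

For $k,h>0$ the map
$$
\cT_{k,h}u(x,t)=k^{-1}u\big(h^{1/2}k^{-n_1/2}x_1,\dots,h^{1/2}k^{-n_N/2}x_N,\,ht\big)
$$
preserves \eqref{eq} and divides the mass by $k^\beta h^{N/2}$. The functions invariant under the mass-preserving scalings are the self-similar ones:
\begin{equation}\label{ss}
U(x,t)=t^{-\alpha}F(y),\qquad y_i=t^{-a_i}x_i,\qquad \alpha=\frac N{2\beta},\qquad a_i=\frac{1+\alpha n_i}2 .
\end{equation}
Note that $\sum_ia_i=\alpha$. The letter $y$ always denotes this variable.

\subsection{The function $V$ and its level sets}

The left side of \eqref{V} increases from $0$ to $\infty$ with $V$ if $x\ne0$. Hence \eqref{V} defines a smooth positive function in $Q^*=(\ren\setminus\{0\})\times(0,\infty)$, invariant under every $\cT_{k,h}$. We set $V(0,t)=\infty$. The superlevel sets are the ellipsoids
$$
E(\lambda,t)=\{V(\cdot,t)>\lambda\}=\Big\{x:\ \sum_in_i\lambda^{n_i}x_i^2<4\beta t\Big\}.
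$$
With $E=E(1,1)$ we have $\lambda|E(\lambda,t)|=|E|\,\lambda^\beta t^{N/2}$.

Given $u_0$, let $\Lambda(x,t)$ be the number $\lambda>0$ such that
\begin{equation}\label{Lambda}
\int_{x+E(\lambda,t)}u_0=\lambda\,|E(\lambda,t)|.
\end{equation}
The left side is nonincreasing in $\lambda$ and tends to $M$ as $\lambda\to0$. The right side increases strictly from $0$ to $\infty$. So $\Lambda$ is well defined, and it is continuous in $(u_0,x,t)$ for the $L^1$ topology. Moreover, $\Lambda(x,t)\le\lambda$ if and only if the mean of $u_0$ on $x+E(\lambda,t)$ is at most $\lambda$, and likewise for the reverse inequality.

We write $A\asymp B$ for $cB\le A\le CB$. Until the end of Section \ref{sec.vss} the constants $c,C>0$ depend only on $N$ and the $m_i$, unless otherwise indicated. Later they may also depend on the solution.

\section{Preliminaries on comparison and approximation}\label{sec.prel}

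A \emph{solution with datum $u_0$} is a positive smooth solution of \eqref{eq} in $Q$ such that $u\in C([0,\infty);L^1(\ren))$, $u(0)=u_0$, and $\int u(t)=M$ for all $t$. For positive exponents the solutions of \cite{FVV} are of this kind. For a nonpositive exponent, conservation of mass is the usual selection rule, needed already in one dimension \cite{ERV}.

We use three classical facts \cite{LSU,Lie}.

\smallskip
(P1) A smooth solution of \eqref{eq} lying between two positive constants in a cylinder has interior bounds for all its derivatives in terms of those constants. The bounds extend to the initial time if the derivatives of the initial values are bounded. The same holds for bounded solutions of linear uniformly parabolic equations whose coefficients have bounded derivatives.

(P2) Positive smooth sub- and supersolutions can be compared in compact cylinders, and the strong maximum principle holds for the difference of two solutions.

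(P3) If $z\ge0$ is a continuous weak subsolution of $z_t=\sum_i\partial_i(b_i\partial_iz)$ in $B_1\times(-1,0]$ and $K^{-1}\le b_i\le K$, then $z(0,0)\le C(N,K)\iint z$.

\smallskip
If $v$ is a positive smooth subsolution and $w$ a positive smooth supersolution, Kato's inequality in each variable gives, in the sense of distributions,
\begin{equation}\label{kato}
z_t\le\sum_i\partial_{ii}g_i,
\end{equation}
where $z=(v-w)_+$ and $g_i=(\Phi_i(v)-\Phi_i(w))_+$. Here $g_i\le\ve^{-n_i}z$ if $w\ge\ve$, and $g_i\le z^{m_i}/m_i$ if $m_i>0$.

Let $q=\max\{1/2,m_1,\dots,m_N\}<1$. Taking a high power of a cutoff function, we fix $\zeta\in C_c^\infty(E)$ with $0\le\zeta\le1$, $|\partial_{ii}\zeta|\le C\zeta^q$, and $\zeta=1$ on a ball $B_\rho$, $\rho\le1/2$. Put $\zeta_k(x)=\zeta(k^{n_1/2}x_1,\dots,k^{n_N/2}x_N)$. Its support has measure $Ck^{\beta-1}$, and $V(\cdot,1)\asymp k$ on the support of $\nabla\zeta_k$.

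\begin{lemma}\label{lem.comp}
Let $z\in C([t_0,T];L^1_{loc}(\ren))$ and $g_i$ be nonnegative and satisfy \eqref{kato} in $\ren\times(t_0,T)$. Assume that, for some $K$, either

{\rm(a)} $g_i\le Kz$ and $z(t)$ is bounded in $L^1+L^\infty$, or

{\rm(b)} all $m_i$ are positive and $g_i\le Kz^{m_i}$.

\noindent Then $\int z(t)\le\int z(t_0)$.
\end{lemma}

\begin{proof}
In case (a) test with $\psi=\exp(1-\sqrt{1+\delta^2|x|^2})$, for which $|\partial_{ii}\psi|\le C\delta^2\psi$. Apply Gronwall's lemma and let $\delta\to0$. In case (b), H\"older's inequality shows that $X=\int z\zeta_k$ satisfies $X'\le CK\sum_ik^{\beta n_i}X^{m_i}$. Use $X^{m_i}\le1+X$ and let $k\to0$.
\end{proof}

Let $f\in C_c^\infty(\ren)$ be nonnegative, nonzero and supported in $[-R,R]^N$. The Cauchy problem with datum $f+\ve$ is uniformly parabolic. It has a smooth solution $u^\ve$ with bounded derivatives and $\ve\le u^\ve\le\|f\|_\infty+\ve$ \cite{LSU}. By Lemma \ref{lem.comp}(a), $u^\ve$ decreases as $\ve\to0$ to a function $u_f$, and
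\begin{equation}\label{contr}
\int(u_f-u_g)_+(t)\le\int(f-g)_+ .
\end{equation}
The construction commutes with translations and scalings.

\begin{lemma}\label{lem.approx}
We have $\int u_f(t)=\int f$ for all $t>0$, and
\begin{equation}\label{barrier}
u^\ve(x,t)-\ve\le C\min_i\Big(\frac t{(|x_i|-R)_+^2}\Big)^{1/n_i}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, and write $n=n_i\in(0,2)$ and $s=\pm x_i-R$. For $s>0$ let
$$
W=\ve\,(\tanh\xi)^{-2/n},\qquad \xi=\ve^{n/2}s/\sqrt{Kt},\qquad K=2+4/n .
$$
In terms of $p=W^{-n}$, the function $W$ is a supersolution if $p_t\le pp_{ss}-p_s^2/n$. With $\vartheta=\tanh\xi$ this reads
$$
K\xi\ge\vartheta\,\big[(4/n-2)(1-\vartheta^2)+4\vartheta^2\big],
$$
which holds because $\vartheta\le\min\{\xi,1\}$. The function $(u^\ve-W(s,t+\delta))_+$ vanishes at $t=0$ and near $s=0$. Extend it by zero to $s\le0$, apply Lemma \ref{lem.comp}(a), and let $\delta\to0$. This gives $u^\ve\le W$. Since $(\tanh\xi)^{-2/n}-1\le C\xi^{-2/n}$, we get \eqref{barrier}.

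Comparison with the constant $\ve$ gives $\int(u^\ve-\ve)\le\int f$. Thus $\Phi_i(u^\ve)-\Phi_i(\ve)$ is bounded in $L^1$, and testing the equation with $\zeta_k$, $k\to0$, yields $\int(u^\ve-\ve)=\int f$. For bounded $t$, the set where the right side of \eqref{barrier} exceeds a small $\lambda$ has measure $O(\lambda^{\beta-1})$. As $\beta>0$, the minimum of that right side and any constant is integrable. Dominated convergence concludes the proof.
\end{proof}

\section{Local estimates and the size of a general solution}\label{sec.local}

\begin{lemma}\label{lem.up}
Let $w$ be a positive smooth solution of \eqref{eq} in $(x+E(\lambda,t))\times(0,t]$. If
$$\limsup_{s\to0}\int_{x+E(\lambda,t)}w(s)\le\lambda|E(\lambda,t)|,$$
then $w(x,t)\le C\lambda$.
\end{lemma}

\begin{proof}
By translation and scaling we take $x=0$ and $\lambda=t=1$. We have $(\Phi_i(w)-\Phi_i(1))_+\le(w-1)_+^q/q$. So by \eqref{kato} the function $X=\int(w-1)_+\zeta$ satisfies $X'\le CX^q$, whence
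\begin{equation}\label{locmass}
\int_{B_\rho}w(t)\le C\qquad\text{for }0<t\le1 .
\end{equation}
Let $\delta(x,t)=\rho-\max\{|x|,\sqrt{1-t}\}$. Choose a maximum point $(x_0,t_0)$ of $\delta^{N/\beta}w$ on the compact cylinder $\{\delta\ge0\}$, and call $\delta_0$ and $k$ the values of $\delta$ and $w$ there. It suffices to bound $\delta_0^{N/\beta}k$, so we may assume $k\ge1$.

Put $h=\delta_0^2/4$. For $|x-x_0|\le\sqrt h$ and $t_0-h\le t\le t_0$ we have $\delta\ge\delta_0/2$, hence $w\le2^{N/\beta}k$. Therefore $\tilde w=\cT_{k,h}[w(x_0+\cdot,t_0+\cdot)]$ is at most $2^{N/\beta}$ in $B_1\times(-1,0]$, and $\tilde w(0,0)=1$. The function $(\tilde w-1/2)_+$ is a subsolution as in (P3), with $b_i=\max\{\tilde w,1/2\}^{-n_i}$. By \eqref{locmass},
$$
\tfrac12\le C\iint\tilde w\le Ck^{-\beta}h^{-N/2}.
$$
This is the required bound.
\end{proof}

If $\lambda>\Lambda(x,t)$, where $\Lambda$ is computed from $f$, the lemma applies to $u^\ve$ for small $\ve$. Hence
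\begin{equation}\label{smooth}
u_f\le C\Lambda\le C\|f\|_1^{1/\beta}\,t^{-\alpha}.
\end{equation}

\begin{lemma}\label{lem.low}
We have $u_f\ge c\Lambda$ in $Q$.
\end{lemma}

\begin{proof}
Suppose first that $\int f=1$ and that $f$ is supported in $[-r,r]^N$, with $r\le1$. By \eqref{barrier} and \eqref{smooth}, $u_f(1)$ lies below a fixed integrable function. So we can fix $r$ small and $L$ large, independently of $f$, such that $\{2r\le|x_i|\le L\ \forall i\}$ carries at least half the mass of $u_f(1)$. This set then contains a point $x^*$ with $u_f(x^*,1)\ge c$.

The datum $f$ vanishes on the side of the hyperplane $\{x_i=x_i^*/2\}$ that does not contain the origin. By the maximum principle in that half-space, $u^\ve$ lies there below its reflection. Thus we may replace the coordinates of $x^*$ by zero, one at a time, without decreasing $u^\ve$. We get $u_f(0,1)\ge c$.

In general we translate and scale so that the point is $(0,1)$ and $\Lambda(0,1)=1$, that is, $\int_Ef=|E|$. Fix $k$ so small that $k^\beta\le|E|$ and $k^{n_i/2}|x_i|\le r$ on $2E$. Choose a smooth $0\le g\le f$ with mass $k^\beta$ and support in $2E$. The first step applies to $\cT_{k,1}u_g$, so $u_f(0,1)\ge u_g(0,1)\ge ck$.
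\end{proof}

\begin{theorem}\label{thm.all}
Assume {\rm(H1), (H2)}. For every nonnegative $u_0\in L^1(\ren)$, $u_0\ne0$, there is a unique solution $u(t)=S_tu_0$, and $S_t$ is a semigroup satisfying \eqref{contr}. With $\Lambda$ given by \eqref{Lambda},
\begin{equation}\label{two}
c\,\Lambda(x,t)\le u(x,t)\le C\,\Lambda(x,t)\qquad\text{for all }x\in\ren,\ t>0,
\end{equation}
where $c,C$ depend only on $N$ and the $m_i$.
\end{theorem}

\begin{proof}
For smooth compactly supported $f$ we have proved \eqref{two}, so $u_f$ is a positive smooth solution by (P1). Since $u_f\le u^\ve$, we have $\limsup_{t\to0}u_f\le f$ pointwise. Dominated convergence and conservation of mass give $u_f\in C([0,\infty);L^1)$ with $u_f(0)=f$.

Now let $f\to u_0$ in $L^1$. By \eqref{contr}, $u_f$ converges in $C([0,\infty);L^1)$. By the continuity of $\Lambda$ and (P1), the limit $u$ is a solution and satisfies \eqref{two}.

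If $v$ is another solution, Lemma \ref{lem.comp}(a) applied to $(v-u^\ve)_+$ gives $\int(v-u_f)_+(t)\le\int(u_0-f)_+$. Hence $v\le u$, and the masses force $v=u$. The semigroup property follows from uniqueness.
\end{proof}

The bound \eqref{smooth} and the inequality $\|u(t)\|_\infty\le\|u_0\|_\infty$ pass to all solutions. We can now extend the main results of \cite{FVV} to our range.

\begin{theorem}\label{thm.fund}
For each $M>0$ there is a unique function $U_M=t^{-\alpha}F_M(y)$ of mass $M$ such that $S_tU_M(s)=U_M(s+t)$ for all $s,t>0$. For every solution $u$ of mass $M$, $t^\alpha u\to F_M$ as $t\to\infty$, in $L^1(dy)$ and locally uniformly in $y$. Moreover,
\begin{equation}\label{UM}
U_M(x,t)\asymp\min\{V(x,t),\,M^{1/\beta}t^{-\alpha}\}.
\end{equation}
\end{theorem}

\begin{proof}
The maps $\cR_\tau f(y)=e^{\alpha\tau}(S_{e^\tau-1}f)(e^{a_1\tau}y_1,\dots,e^{a_N\tau}y_N)$ form a semigroup of mass-preserving $L^1$ contractions. The profiles we seek are its common fixed points.

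The contraction is strict for $f\ne g$ of equal mass $M$. Indeed, $S_t\max\{f,g\}$ has mass larger than $M$, so by (P2) it is strictly above $S_tf$ and $S_tg$ everywhere. Hence
$$
\|S_tf-S_tg\|_1=2\int\max\{S_tf,S_tg\}-2M<2\int\max\{f,g\}-2M=\|f-g\|_1 .
$$

Next, $\cR_\tau f$ is the value at time $1-e^{-\tau}$ of the solution with datum $e^{\alpha\tau}f(e^{a_i\tau}y_i)$. These data have mass $M$, and at least half of it lies in a fixed ball. By \eqref{two} and (P1), the orbit $\{\cR_\tau f\}_{\tau\ge1}$ is precompact for locally uniform convergence. Its tails are uniformly small in $L^1$: this follows from \eqref{barrier} if $f\in C_c^\infty$, and then from contraction in general. So it is precompact in $L^1$.

Let $F$ be a limit point as $\tau\to\infty$, and let $h>0$. The quantity $\|\cR_{\tau+h}f-\cR_\tau f\|_1$ is nonincreasing in $\tau$. Its limit equals both $\|\cR_hF-F\|_1$ and $\|\cR_1\cR_hF-\cR_1F\|_1$. By strictness $\cR_hF=F$, and there is no other fixed point of mass $M$. Thus the whole orbit converges to $F_M:=F$. For a given solution we take $f=u(1)$.

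Finally, apply \eqref{two} to the datum $U_M(s)$ and let $s\to0$. These data tend to $M\delta_0$. So the left side of \eqref{Lambda} tends to $M$ if $\lambda<V(x,t)$, and to $0$ if $\lambda>V(x,t)$. Hence $\Lambda\to\min\{V,(M/|E|)^{1/\beta}t^{-\alpha}\}$, which gives \eqref{UM}.
\end{proof}

\section{The Very Singular Solution: formula and uniqueness}\label{sec.vss}

We call VSS any positive smooth solution $w$ of \eqref{eq} in $Q^*$ such that
\begin{equation}\label{trace}
\lim_{t\to0}w(t)=0\ \text{ in }L^1_{loc}(\ren\setminus\{0\}),\qquad\limsup_{t\to0}\int_{B_1}w(t)=\infty .
\end{equation}
Nothing else is assumed near $x=0$. If some $m_i\le0$ we need a substitute for conservation of mass, and in that case only we also require
\begin{equation}\label{adm}
w(s+t)\ge S_tf\qquad\text{whenever } s,t>0,\ f\in C_c^\infty(\ren\setminus\{0\}),\ 0\le f\le w(s).
\end{equation}

\begin{theorem}\label{thm.vss}
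Assume {\rm(H1), (H2)}. The function $V$ defined by \eqref{V} is the unique VSS. Every positive smooth solution in $Q^*$ that satisfies the first condition in \eqref{trace} lies below $V$. In particular $U_M\le V$. Moreover, $U_M\to V$ in $C^\infty_{loc}(Q^*)$ as $M\to\infty$.
\end{theorem}

On the $i$-th axis $V$ equals $V_i=(4\beta t/(n_ix_i^2))^{1/n_i}$, which is the one-dimensional VSS at time $2\beta t/(1+m_i)$. Thus \eqref{V} is the exact partition rule
$$
\sum_i(V/V_i)^{1-m_i}=1 .
$$
In the normalization of \cite{V} it reads $\sum_i\frac{1-m_i}{m_i}x_i^2V^{1-m_i}=4\beta t$. The axis constants left undetermined there are therefore $C_i=(4\beta m_i/(1-m_i))^{1/(1-m_i)}$. The proof of the theorem takes the rest of this section.

\medskip\noindent{\bf 1. The formula gives a solution.}
Let $P=\sum_in_i^2x_i^2V^{n_i}$. Differentiating \eqref{V} we find
$$
V_t=\frac{4\beta V}P,\qquad V^{-n_i}\partial_iV=-\frac{2n_ix_iV}P .
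$$
For the vector field $D=\sum_in_ix_i\partial_i$, the second identity gives $DV=-2V$. Hence $D(x_j^2V^{n_j})=0$ for each $j$, and $DP=0$. It follows that
$$
\cA V=-2\Big(\sum_in_i\Big)\frac VP-2D\Big(\frac VP\Big)=\Big(4-2\sum_in_i\Big)\frac VP=V_t .
$$
Since $4\beta t\,n_*\le P\le4\beta t\,n^*$, we also have
\begin{equation}\label{Vt}
1/n^*\le tV_t/V\le1/n_* .
\end{equation}
The first condition in \eqref{trace} is clear. The second holds because $|E(\lambda,t)|$ is a multiple of $\lambda^{\beta-1}$, which is not integrable at $\lambda=\infty$.

\medskip\noindent{\bf 2. Removing the constants.}

\begin{lemma}\label{lem.rigid}
Let $w$ be a positive smooth solution in $Q^*$, and let $K>0$. If $w\le KV$, then $w\le V$. If $w\ge KV$, then $w\ge V$.
\end{lemma}

\begin{proof}
Set $\Theta=(4\beta t)^{-1}\sum_in_ix_i^2w^{n_i}$, so that $w(x,t)=V(x,\Theta t)$. In the first case $\theta=\sup\Theta$ is finite. Suppose that $\theta>1$. Then $W(x,t)=V(x,\theta t)$ is a strict supersolution, because $W_t-\cA W=(\theta-1)V_t(x,\theta t)>0$.

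Take points at which $\Theta$ tends to $\theta$, and use $\cT_{k,h}$ to make both the time and the value of $w$ equal to $1$. We get solutions $w_j\le W$ and points $x^j$ with $w_j(x^j,1)=1$ and $\sum_in_i(x_i^j)^2\to4\beta\theta$. Along a subsequence $x^j\to\bar x\ne0$, and $W(\bar x,1)=1$.

Fix a cylinder $\overline{B_r(\bar x)}\times[1-r^2,1]\subset Q^*$. For small $\delta>0$ the function
$$
W-\delta\big(r^2-|x-\bar x|^2-(1-t)\big)
$$
is still a positive supersolution there, and it is at least $W$ on the parabolic boundary. By (P2) it lies above every $w_j$. At $(x^j,1)$ this gives $1\le1-\delta r^2$ in the limit, a contradiction.

In the second case $\theta=\inf\Theta$ is positive. If $\theta<1$, then $W$ is a strict subsolution, and the same argument applies with the sign of $\delta$ reversed.
\end{proof}

\noindent{\bf 3. Maximality and the limit of the fundamental solutions.}
Let $w$ satisfy the first condition in \eqref{trace}. For $\lambda=2V(x,t)$, the closure of $x+E(\lambda,t)$ avoids the origin. Lemma \ref{lem.up} gives $w\le CV$, and Lemma \ref{lem.rigid} gives $w\le V$. This applies to $U_M$.

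By \eqref{UM} and (P1), the family $U_M$ is precompact in $C^\infty_{loc}(Q^*)$ as $M\to\infty$, and every limit is a solution between $cV$ and $CV$. By Lemma \ref{lem.rigid} the limit is $V$. It follows that, for integrable $f$,
\begin{equation}\label{belowV}
0\le f\le V(s)\quad\Longrightarrow\quad S_tf\le V(s+t),
\end{equation}
since $\min\{f,U_M(s)\}\to f$ in $L^1$. In particular $V$ satisfies \eqref{adm}, and it is a VSS.

\medskip\noindent{\bf 4. Uniqueness.}
Let $w$ be a VSS that satisfies \eqref{adm}. Fix $(x,t)\in Q^*$ and $\lambda<V(x,t)$. There is a ball $B_r$ contained in $x+E(\lambda,t-s)$ for all small $s$. By \eqref{trace} we can find such an $s$, and $f\in C_c^\infty(B_r\setminus\{0\})$, with $0\le f\le w(s)$ and $\int f\ge\lambda|E(\lambda,t)|$. Then \eqref{two} gives $w(x,t)\ge S_{t-s}f(x)\ge c\lambda$. So $w\ge cV$, and $w=V$ by Lemma \ref{lem.rigid} and Step 3.

It remains to show that \eqref{adm} is automatic when all $m_i>0$. Let $K=\|f\|_\infty$, $\mu=\min_im_i$ and $H(w)=(K^\mu-w^\mu)_+$. Let $\eta_\delta(x)=\eta(x/\delta)$, where $0\le\eta\le1$ is smooth, vanishes on $B_1$ and equals $1$ outside $B_2$. Since $N\ge2$, both $\|\nabla\eta_\delta\|_2$ and $\|D^2\eta_\delta\|_1$ stay bounded as $\delta\to0$. Multiplying the equation by $H(w)\eta_\delta\zeta$ we obtain
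$$
\mu\sum_i\int_{\{w<K\}}w^{\mu+m_i-2}(\partial_iw)^2\eta_\delta\zeta
=\frac d{dt}\int G(w)\eta_\delta\zeta-\sum_i\int G_i(w)\,\partial_{ii}(\eta_\delta\zeta).
$$
Here $G(w)=\int_0^wH$ and $G_i(w)=\int_0^wH\Phi_i'$ are bounded functions. Integrate in time and let $\delta\to0$. As $\mu\le m_i$, we conclude that $\mathbf 1_{\{w<K\}}\partial_i\Phi_i(w)\in L^2_{loc}(Q)$.

Now form $z$ and $g_i$ as in \eqref{kato} from $v=S_tf\le K$ and $w(s+t)$. They are bounded, and $\partial_ig_i\in L^2_{loc}(Q)$ by what we have just proved. Test \eqref{kato} with $\psi\eta_\delta$, where $0\le\psi\in C_c^\infty(Q)$. The error terms are controlled by $\iint_{{\rm supp}\,\psi}(|\partial_ig_i|+g_i)|\partial_i\eta_\delta|$, which tends to zero by the Cauchy--Schwarz inequality. So \eqref{kato} holds in all of $Q$, and Lemma \ref{lem.comp}(b) gives $z=0$. This is \eqref{adm}, and Theorem \ref{thm.vss} is proved. \qed

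\section{Exact tails and the Global Harnack Principle}\label{sec.ghp}

Fix $(x,t)\in Q^*$, and apply $\cT_{k,h}$ with $k=V(x,t)$ and $h=t$. The point goes to $\partial E\times\{1\}$. By uniqueness, $U_M$ goes to the fundamental solution of mass $M/V(y,1)^\beta$, and this mass tends to infinity with $|y|$. So Theorem \ref{thm.vss} gives, uniformly in $t$,
\begin{equation}\label{univ}
\frac{U_M}V\to1,\qquad \frac{t\,\partial_tU_M}{U_M}-\frac{tV_t}V\to0\qquad\text{as }|y|\to\infty .
\end{equation}
The common tail of all fundamental solutions is thus explicit.

\begin{theorem}\label{thm.ghp}
Assume {\rm(H1), (H2)}, and let $u$ be a solution of mass $M$. For every $T>0$ there is $C_1>0$ such that $u\ge C_1U_M$ in $\ren\times[T,\infty)$. Furthermore, the following are equivalent:

{\rm(a)} $u_0$ satisfies \eqref{tail};

{\rm(b)} for every $T>0$ there is $C_2$ such that $u\le C_2U_M$ in $\ren\times[T,\infty)$;

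{\rm(c)} $u(t)/U_M(t)$ is bounded for some $t>0$.
\end{theorem}

Condition \eqref{tail} is strictly weaker than the pointwise hypothesis of \cite{V}. For example, it holds for a sum of bumps of height $1$ and mass $2^{-j}$ centred at the points $(j,0,\dots,0)$.

\begin{proof}
{\sc Lower bound.} Let $B$ be a ball containing half the mass of $u_0$. For $t\ge T$ put $\lambda=\ve\min\{V(x,t),t^{-\alpha}\}$. The semi-axes of $E(\lambda,t)$ are at least $c\,\ve^{-n_i/2}T^{a_i}$. So, for $\ve$ small and independent of $(x,t)$, both $B$ and $x$ lie in $\frac12E(\lambda,t)$, and $\lambda|E(\lambda,t)|\le M/2$. Then $B\subset x+E(\lambda,t)$, so $\Lambda(x,t)\ge\lambda$. We conclude by \eqref{two} and \eqref{UM}.

\smallskip\noindent
{\sc Upper bound.} For fixed $t$, the set $E(\lambda,t)$ lies between two boxes with sides proportional to $\lambda^{-n_i/2}$. Hence, for any fixed $t>0$, condition \eqref{tail} is equivalent to
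\begin{equation}\label{tail2}
\int_{\ren\setminus E(\lambda,t)}u_0\le C\lambda^\beta\qquad\text{for all }\lambda>0 .
\end{equation}
Assume (a). Take $x\ne0$, $k=V(x,T)$, and $A\ge A_0:=4^{1/n_*}$. Since $x\in\partial E(k,T)$ and $E(A_0k,T)\subset\frac12E(k,T)$, the set $x+E(Ak,T)$ does not meet $E(A_0k,T)$. It therefore carries initial mass at most $C(A_0k)^\beta$. This is less than $Ak|E(Ak,T)|$ if $A$ is large, independently of $x$. Thus $\Lambda(x,T)\le AV(x,T)$.

By \eqref{two} and \eqref{Vt} we get $u(T)\le V(T+t_*)$ for some $t_*>0$, and \eqref{belowV} yields
\begin{equation}\label{upV}
u(x,t)\le V(x,t+t_*)\qquad\text{for }t\ge T .
\end{equation}
Together with \eqref{Vt}, \eqref{smooth} and \eqref{UM}, this proves (b). Clearly (b) implies (c).

\smallskip\noindent
{\sc Necessity.} If (c) holds at time $t$, then $\Lambda(\cdot,t)\le AV(\cdot,t)$ for some $A$. Cover the compact shell $\{k/2\le V(\cdot,t)\le k\}$ by sets $x+E(Ak,t)$ with $x$ in the shell. By scaling, their number can be taken independent of $k$. Each of them carries initial mass at most $Ak|E(Ak,t)|=Ck^\beta$. Summing over $k=2^{-l}\lambda$, $l\ge0$, we obtain \eqref{tail2}.
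\end{proof}

The lower bound gives $u(1)\ge c\min\{V(\cdot,1),1\}$. Choose $s\in(0,1)$ with $V(s)\le cV(1)$, and then $M'$ so small that $U_{M'}(s)\le c$. Then $U_{M'}(s)\le u(1)$. So every solution satisfies
\begin{equation}\label{lowU}
u(x,t)\ge U_{M'}(x,t-1+s)\qquad\text{for }t\ge1 .
\end{equation}

\section{Large-time behaviour in relative error}\label{sec.large}

For a solution $u$ of mass $M$ we write $U=U_M$, $F=F_M$, and
$$
d(t)=\sup_{x\in\ren}\Big|\frac{u(x,t)}{U(x,t)}-1\Big| .
$$

\begin{theorem}\label{thm.acre}
Assume {\rm(H1), (H2)}. For every solution, $\inf_xu/U\to1$ as $t\to\infty$. If \eqref{tail} holds, then $d(t)\to0$. If it fails, then $d(t)=\infty$ for every $t>0$.
\end{theorem}

\begin{proof}
On each set $\{|y|\le R\}$ we have $u/U\to1$ uniformly, by Theorem \ref{thm.fund}. Given $\ve>0$, use \eqref{univ} to choose $R$ so that $U_M,U_{M'}\ge(1-\ve)V$ for $|y|\ge R$. In that region \eqref{lowU} and $U\le V$ give the first of the inequalities
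$$
(1-\ve)\frac{V(x,t-1+s)}{V(x,t)}\le\frac uU\le\frac1{1-\ve}\,\frac{V(x,t+t_*)}{V(x,t)},\qquad t\ge1.
$$
Under \eqref{tail}, the second follows from \eqref{upV}. By \eqref{Vt} both quotients of values of $V$ tend to $1$ uniformly. The last assertion is contained in Theorem \ref{thm.ghp}.
\end{proof}

We turn to the speed of convergence. Let $m^*=\max_im_i$, and put
$$
a=\min_ia_i=\frac12+\frac{N(1-m^*)}{4\beta},\qquad s_i=1-m^*+m_i .
$$

\begin{theorem}\label{thm.rate}
Let $0<m_i<1$, and assume that either
\begin{equation}\label{range}
N=2\ \text{ and }\ m_1+m_2>1,\qquad\text{or}\qquad N\ge3\ \text{ and }\ \sum_i\frac{1-m_i}{1-m^*+m_i}\le1 .
\end{equation}
If $u_0$ satisfies \eqref{tail}, then $d(t)\le Ct^{-a}$ for $t\ge1$. If in addition $\int x_ju(x,1)\,dx\ne0$ for some $j$ with $m_j=m^*$, then $d(t)\asymp t^{-a}$ for $t\ge1$.
\end{theorem}

The moment condition can always be achieved by translating $u_0$, so the exponent is optimal. In both cases of \eqref{range} we have $0<s_i\le1$ and $\sum_in_i\le1$, and $n_*<1/2\le\beta$. In particular $a\le1$.

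\begin{proof}
(i) {\sl A path of solutions.} For $0\le\theta\le1$ and $t\ge1$, let
$$
u^\theta(t)=S_{t-1}\big[(1-\theta)U(1)+\theta u(1)\big].
$$
The data are uniformly bounded, and they lie between a fixed $U_{M'}(s)$ and a fixed $V(1+t_*)$. By \eqref{belowV}, \eqref{smooth} and \eqref{UM}, we have $u^\theta\asymp U$ uniformly in $\theta$ and $t\ge1$.

Given $(x_0,t_0)$, apply $\cT_{k,t_0}$ with $k=U(x_0,t_0)$. By \eqref{UM}, the rescaled $U$ is comparable to $1$ in a neighbourhood of fixed size of the rescaled point. So (P1) applies there, first to $u$ and $U$, and then to $u^\theta$ up to $t=1$. It shows that each derivative $\partial_i$ of $u^\theta$ costs at most a factor $CU^{n_i/2}$. In particular $|\partial_{ii}\Phi_i(u^\theta)|\le Cu^\theta$.

Let $\eta(t)=\eta_0e^{Kt}$ with $\eta_0>0$. For $K$ large, $w=e^{\eta}u^\theta$ is a supersolution, because
$$
w_t-\cA w=e^\eta\Big[\eta'u^\theta+\sum_i(1-e^{-n_i\eta})\,\partial_{ii}\Phi_i(u^\theta)\Big]\ge(K-C)\,\eta\,w .
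$$
Lemma \ref{lem.comp}(b) then gives
\begin{equation}\label{lip}
|\log(u^\theta/u^{\theta'})|\le Ce^{Kt}|\theta-\theta'| .
\end{equation}

(ii) {\sl A monotone quantity for the dual equation.} Fix $T>1$ and $\psi\in C_c^\infty(\ren)$, and write $v=u^\theta$. Solving Dirichlet problems in growing balls, we obtain a smooth solution of
$$
\vp_t+\sum_iv^{-n_i}\vp_{ii}=0\ \text{ in }\ren\times[1,T],\qquad\vp(T)=\psi,\qquad|\vp|\le\|\psi\|_\infty .
$$
Subscripts on $v$ and $\vp$ denote derivatives. By the linear part of (P1), after the same rescaling, each derivative $\partial_i$ of $\vp$ also costs at most a factor $CU^{n_i/2}$. This constant depends on $T$ and $\psi$, but not on $\theta$.

Each integration by parts in this step and the next discards a term $\int\partial_iG$, where $G=O(U^{1-n_i/2})$ and $\partial_iG=O(U)$. This is legitimate, since $|\partial_i\zeta_k|\le CU^{n_i/2}$ and the support of $\nabla\zeta_k$ goes to infinity as $k\to0$.

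We claim that
\begin{equation}\label{mono}
\cE(t)=\sum_jn_j\cE_j(t),\qquad\cE_j=\int v^{s_j}\vp_j^2\,dx,\qquad\text{is nondecreasing.}
\end{equation}
Put $r=1+n_*$, so that $s_j=r-n_j$. Let $b_{ij}=r-n_i-n_j$ and $\omega_j=s_j(1-s_j)/2\ge0$. Define
$$
X_{ij}=v^{-(n_i+n_j)/2}\vp_{ij},\qquad Y_{ij}=v^{-1-(n_i+n_j)/2}v_i\vp_j,\qquad Z_{ij}=Y_{jj}X_{ii}-Y_{ij}X_{ij}.
$$
Using the equations for $v$ and $\vp$, and integrating by parts once in each term,
\begin{align*}
\tfrac12\cE_j'&=\sum_i\int\Big[-\tfrac12v^{-n_i}v_i\,\partial_i\big(s_jv^{s_j-1}\vp_j^2\big)+v^{-n_i}\vp_{ii}\,\partial_j\big(v^{s_j}\vp_j\big)\Big]\\
&=\sum_i\int v^r\big[\omega_jY_{ij}^2+X_{ii}X_{jj}+s_jZ_{ij}\big].
\end{align*}
Note that $Z_{jj}=0$. Integrating $\partial_j(v^{b_{ij}}\vp_j\vp_{ii})-\partial_i(v^{b_{ij}}\vp_j\vp_{ij})$ we also get
\begin{equation}\label{null}
\int v^r\big[X_{ii}X_{jj}-X_{ij}^2+b_{ij}Z_{ij}\big]=0 .
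\end{equation}
So when $b_{ij}\ne0$, the $i$-th bracket in the formula for $\frac12\cE_j'$ may be replaced by
\begin{equation}\label{bracket}
\omega_jY_{ij}^2+\big(s_jX_{ij}^2-n_iX_{ii}X_{jj}\big)/b_{ij}.
\end{equation}

Suppose $N\ge3$. By \eqref{range}, $b_{jj}=s_j-n_j>0$, and so $b_{ij}=(b_{ii}+b_{jj})/2>0$. Set $\xi_j=n_jX_{jj}$. Dropping nonnegative terms,
$$
\tfrac12\cE'\ge\int v^r\Big[\sum_j\frac{s_j\xi_j^2}{n_jb_{jj}}-\sum_{i,j}\frac{\xi_i\xi_j}{b_{ij}}\Big].
$$
The bracket is nonnegative by \eqref{range} and the Cauchy--Schwarz inequality:
$$
\sum_{i,j}\frac{\xi_i\xi_j}{b_{ij}}=\int_0^1\Big(\sum_j\xi_j\sigma^{b_{jj}/2}\Big)^2\frac{d\sigma}\sigma\le\Big(\sum_j\frac{n_j}{s_j}\Big)\sum_j\frac{s_j\xi_j^2}{n_jb_{jj}} .
$$

Suppose $N=2$, with $n_1\le n_2$. Then $b:=b_{12}=1-n_2>n_1$, $s_1=1$, $s_2=b+n_1$, and $\omega_1=0$. Set
$$
\omega=\min\{\omega_2,n_1n_2\},\qquad\gamma=n_1n_2-\omega .
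$$
The identity $n_1n_2-\omega_2-b^2=\frac12(n_1-b)(n_1+n_2+2b)$ shows that $0\le\gamma\le b^2$. In $\frac12\cE'$ we use \eqref{bracket} for $i\ne j$, replace $\omega_2$ by $\omega$, and add $2\omega/b$ times \eqref{null} with $(i,j)=(1,2)$. The terms that contain $Y$ are then
$$
n_2\omega(Y_{22}^2+Y_{12}^2)+2\omega(Y_{22}X_{11}-Y_{12}X_{12})\ge-\frac\omega{n_2}(X_{11}^2+X_{12}^2).
$$
Therefore
$$
\tfrac12\cE'\ge\int v^r\Big[\frac\gamma{n_2}X_{11}^2-\frac{2\gamma}bX_{11}X_{22}+n_2X_{22}^2+\Big(\frac{n_1+n_2s_2-2\omega}b-\frac\omega{n_2}\Big)X_{12}^2\Big].
$$
The sum of the first three terms is nonnegative because $0\le\gamma\le b^2$. The last coefficient is nonnegative because $2\omega\le s_2(n_2-n_1)$ and $\omega/n_2\le n_1\le n_1/b$. This proves \eqref{mono}.

\smallskip
(iii) {\sl The rate in a weak norm.} Choose $\psi(x)=\chi(T^{-a_1}x_1,\dots,T^{-a_N}x_N)$ with $\chi\in C_c^\infty$. We have $v(T)\le CT^{-\alpha}$ and $\alpha(1-s_j)-2a_j=-2a$ for every $j$. Hence
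\begin{equation}\label{E1}
\cE(1)\le\cE(T)\le CT^{-2a}\|\nabla\chi\|_2^2 .
\end{equation}
Here and below, $C$ is independent of $T$, $\chi$ and $\theta$.

Consider the overlapping connected sets $\Omega_0=E(1/2,1)$ and $\Omega_l=\{k/2<V(\cdot,1)<2k\}$, where $k=2^{-l}$, $l\ge1$. The latter are rescalings of one smooth domain. On $\Omega_l$ we have $v(1)\asymp F\asymp k$, and $|\Omega_l|\asymp k^{\beta-1}$. By Poincar\'e's inequality, the mean oscillation of $\vp(1)$ on $\Omega_l$ is at most
$$
C\Big(|\Omega_l|^{-1}\sum_jk^{-n_j}\int_{\Omega_l}\vp_j^2\Big)^{1/2}\le Ck^{-(\beta+n_*)/2}\cE(1)^{1/2}.
$$
Let $\bar\vp$ be the mean of $\vp(1)$ on $\Omega_0$. Comparing consecutive means and summing a geometric series, we get the same bound for the mean of $|\vp(1)-\bar\vp|$ on $\Omega_l$. Multiply by $k^\beta$ and sum over $l$. Since $\beta>n_*$,
\begin{equation}\label{poinc}
\int|\vp(1)-\bar\vp|\,F\le C\,\cE(1)^{1/2}.
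\end{equation}

Now let $w=u^{\theta+h}-u^\theta$. By \eqref{lip} and Taylor's formula,
$$
\frac d{dt}\int w\vp=\sum_i\int\big[\Phi_i(v+w)-\Phi_i(v)-\Phi_i'(v)w\big]\vp_{ii}=O(h^2),
$$
uniformly in $\theta$ for fixed $T$ and $\chi$. Also $\int w(1)=0$ and $|w(1)|\le ChF$. So \eqref{E1} and \eqref{poinc} give
$$
\Big|\int w(T)\psi\Big|\le ChT^{-a}\|\nabla\chi\|_2+O(h^2).
$$
Add these estimates over a partition of $[0,1]$ with step $h$, and let $h\to0$. For $z(y,t)=t^\alpha(u-U)(x,t)$ the result is
\begin{equation}\label{weak}
\Big|\int z(y,t)\chi(y)\,dy\Big|\le Ct^{-a}\|\nabla\chi\|_2,\qquad t>1 .
\end{equation}

(iv) {\sl From the weak norm to the relative error.} Since $n^*<1$, \eqref{univ} and \eqref{Vt} allow us to fix $R$ such that
\begin{equation}\label{Ut}
1\le\frac{s\,U_t(x,s)}{U(x,s)}\le\frac2{n_*}\qquad\text{if }|y|\ge R\text{ and }t/2\le s\le2t,
\end{equation}
where $y$ is computed from $(x,t)$.

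In the variables $(y,\log t)$, the function $z$ solves a linear uniformly parabolic equation in $B_{3R}$. Its coefficients have derivatives bounded uniformly in time. So $|\nabla z(t)|\le C\sup_{[t/2,t]}d$ in $B_{2R}$ for $t\ge2$. Take for $\chi$ in \eqref{weak} a mollifier of small radius. We get, for every $\ve>0$,
\begin{equation}\label{inner}
\sup_{|y|\le R}|u/U-1|\le C_\ve t^{-a}+\ve\sup_{[t/2,t]}d,\qquad t\ge2 .
\end{equation}

By Theorem \ref{thm.acre} there is $t_0\ge2$ such that $d\le1/4$ on $[t_0,\infty)$. For $T>t_0$ set
$$
K_T=\sup_{1\le t\le T}t^ad(t)<\infty,\qquad L=C_\ve+2\ve K_T+t_0^a/4,
$$
and define $t_1\ge t_0$ by $Lt_1^{-a}=1/4$. Then $d(t)\le Lt^{-a}$ on $[t_0,t_1]$. By \eqref{inner}, we also have $|u/U-1|\le Lt^{-a}$ for $|y|\le R$ and $t_0\le t\le T$.

If $t_1<T$, consider in the region $\{|y|\ge R,\ t_1\le t\le T\}$ the functions
$$
W_\pm(x,t)=U\big(x,\ t\pm2Lt^{1-a}\big).
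$$
We have $\partial_tW_\pm-\cA W_\pm=\pm2L(1-a)t^{-a}U_t$, with $U_t$ evaluated at the shifted time. By \eqref{Ut} and $a\le1$, $W_+$ is a supersolution and $W_-$ a subsolution. Also by \eqref{Ut},
$$
2Lt^{-a}\le\pm(W_\pm/U-1)\le C_0Lt^{-a},\qquad C_0=C_0(n_*).
$$
Thus $(u-W_+)_+$ and $(W_--u)_+$ vanish at $t=t_1$ and near $|y|=R$. Extend them by zero and apply Lemma \ref{lem.comp}(b). We obtain $W_-\le u\le W_+$ in the region.

Altogether $d(t)\le C_0Lt^{-a}$ on $[t_0,T]$, so that
$$
K_T\le K_{t_0}+C_0\big(C_\ve+2\ve K_T+t_0^a/4\big).
$$
The choice $\ve=1/(4C_0)$ bounds $K_T$ independently of $T$.

\smallskip
(v) {\sl Optimality.} Let $n_j=n_*$. As $\beta>n_j/2$, the function $|y_j|F$ is integrable. On bounded time intervals in $[1,\infty)$,
$$
\int\Phi_i(u)\,\partial_{ii}(x_j\zeta_k)=O(k^{\beta-n_j/2})\to0\qquad\text{as }k\to0.
$$
So $\int x_ju(t)$ is constant, and the same holds for $U$. The moment of $U$ equals $t^a\int y_jF$, hence it is zero. Finally,
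$$
\Big|\int x_ju(1)\Big|=\Big|\int x_j(u-U)(t)\Big|\le d(t)\,t^a\int|y_j|F .
$$
This is the lower bound.
\end{proof}

\section{Historical notes and sources}\label{sec.hist}

\noindent$\bullet$ The closest work is V\'azquez \cite{V}. Our Theorems \ref{thm.vss}, \ref{thm.ghp} and \ref{thm.acre} sharpen its Theorems 4.1, 5.1 and 6.1. The double scaling invariance of the VSS, the bounds \eqref{Vt}, the rescaling that leads to \eqref{univ}, and the inner--outer splitting in Theorem \ref{thm.acre} come from that paper. We have not found formula \eqref{V} in the literature when the $m_i$ differ. Slow and mixed anisotropic diffusion have since been treated in \cite{FVVslow,FVVmix}.

\smallskip\noindent$\bullet$ For positive exponents, well-posedness is due to \cite{SJ,FVV}, and the existence, uniqueness and attractivity of $U_M$ to \cite{FVV}. We have proved them again in order to include $m_i\le0$. Reflection as a way to positivity, and the strict decrease of the $L^1$ distance, are also used in \cite{FVV}. The fixed point argument is that of Edelstein \cite{Ed}. The one-dimensional theory for nonpositive exponents is in \cite{ERV}.

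\smallskip\noindent$\bullet$ Local mass estimates go back to Herrero and Pierre \cite{HP}, with an anisotropic version in \cite{V}. In the isotropic case, \eqref{two} is a way of writing the local upper bounds of \cite{HP} and the lower bounds of Bonforte and V\'azquez \cite{BV}. For that equation, solutions with infinite point masses were studied by Chasseigne and V\'azquez \cite{ChV}. The characterization of the GHP and the ACRE is due there to Bonforte and Simonov \cite{BS}, and \eqref{tail} reduces to their condition.

\smallskip\noindent$\bullet$ Isotropic rates in relative error can be found in \cite{CV,KM,DKM}. The calculation behind \eqref{mono} is modelled on the Eulerian approach to Wasserstein contraction \cite{OW} and on its version for concave mobilities \cite{CLSS}. The use of the backward linearized equation follows \cite{AMS}. Here each direction has its own mobility $v^{s_j}$. For equal exponents, the threshold in \eqref{range} is the displacement convexity threshold $m=1-1/N$.

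\section{Comments and open problems}\label{sec.op}

\noindent{\bf The rate in the remaining range.} Translations in space and time suggest that, under \eqref{tail}, the optimal exponent is $\min\{1,a_1,\dots,a_N\}$ in the whole range (H1), (H2). We have proved this only under \eqref{range}.

\smallskip\noindent{\bf Below the critical exponent.} Step 1 of Section \ref{sec.vss} verifies the equation without using the sign of $\beta$. So for $\sum_im_i<N-2$, the relation $\sum_in_ix_i^2V^{n_i}=4|\beta|(T-t)$ defines an explicit singular solution that vanishes at time $T$. We have not studied its role in extinction.

\smallskip\noindent{\bf Nonpositive exponents.} We do not know whether \eqref{adm} can be dropped from the definition of VSS when $N\ge2$ and one exponent is nonpositive.

\end{document}
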